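\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tN}{\widetilde N}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Shuffle-Private Histograms with Pure Privacy and Optimal Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A trusted curator can release the histogram of $n$ users over a domain of size $k$ with $\ell_\infty$ error $O(\log k/(n\eps))$ under pure $\eps$-differential privacy, and this is optimal. In the shuffle model, all known pure protocols that come close to this error require each user to send about $\min(k,n)$ messages or more. We attain the optimal error with $\polylog(n)/\eps$ short messages per user when $k\le n^{0.99}$, with $n^{o(1)}/\eps$ messages when $k=O(n)$, and, using public coins, with $n^{o(1)}(\log^2k)/\eps$ messages for every $k$. These bounds hold in the worst case, and privacy survives the corruption of half of the users.

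We also prove that, for $k\ge n$, a pure protocol with $m$ messages per user in expectation, however long they are, has error at least $n^{\Omega(1/m)}/(2m)-1$ in the counts. Near-optimal error therefore takes $\Omega(\log n/\log\log n)$ messages, whereas a constant number suffices under approximate privacy. Both results come from a connection with locally decodable codes. It also shows that a linear protocol with polylogarithmically many messages at $k=\Theta(n)$ would yield such codes with near-linear length and polylogarithmic query complexity.
\end{abstract}

\section{Introduction}

Histograms are the standard test of what a model of differential privacy can do. In the local model their error is of order $\sqrt{\log k/(n\eps^2)}$ for $\eps\le1$, far above what a trusted curator achieves. The shuffle model~\cite{CSUZZ19,EFMRTT19}, in which the users' messages reach the server anonymously, was introduced to close gaps of this kind. Canonne and Gentle~\cite{CG24} study locally private histograms at large $\eps$ with this application in mind. They seek a shuffle protocol that has small error, few messages and short messages at once, and they ask whether the error can be brought down to the central rate
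\[
 \Theta\Big(\frac{\min(\log k,\log(1/\delta))}{n\eps}\Big).
\]
The central rate stays bounded as $\delta\to0$. In contrast, the guarantees of all known communication-efficient shuffle protocols with comparable error become vacuous in this limit. Whether an accurate and communication-efficient histogram protocol exists for $\delta=0$ was asked by Ghazi, Golowich, Kumar, Manurangsi, Pagh and Velingker~\cite{GGKMPV20}, and again by Ghazi, Kumar and Manurangsi~\cite{GKM23}. This is the question we address.

\paragraph{The question and setting.}
Each of $n$ users holds an element of $[k]$, and $q_x$ is the fraction of users who hold $x$. All users apply the same randomiser, which outputs a multiset of messages. The server sees only the union of these multisets, and this view must be $\eps$-differentially private with $\delta=0$. The server outputs an estimate $\hat q$. Its error is the maximum of $\E\|\hat q-q\|_\infty$ over all datasets. Even a trusted curator has error $\Omega(\min(1,\log k/(n\eps)))$; see~\cite[Section~7.1]{Vad17}. We ask how many messages are needed to match this. Throughout, $\eps\in(0,1]$.

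\paragraph{Connection to locally decodable codes.}
Pure privacy constrains every output, however unlikely. Suppose that a small set of messages meets almost every encoding of $x$, and rarely meets an encoding of $x'$. With positive probability the output contains no message from this set, and the server then has strong evidence that a given user does not hold $x$. So the encodings of \emph{every} element must be spread over a large part of the messages in use, and must still add up to the right histogram. The decoding queries of a locally decodable code have just these two properties.

\subsection{Prior work}

Under approximate privacy, Ghazi et al.~\cite{GGKPV21} obtained polylogarithmic error in the counts with polylogarithmic communication. Cheu and Zhilyaev~\cite{CZ22} and Luo, Wang and Yi~\cite{LWY22} reduced the number of messages to a constant. Balcer and Cheu~\cite{BC20} obtained error independent of $k$ with $O(k)$ messages. With a single message, the error in the counts is $\tilde\Theta(\min(n^{1/4},\sqrt k))$ for constant $\eps$ and inverse polynomial $\delta$~\cite{GGKPV21}.\footnote{The smaller single-message error stated in~\cite{CG24} conflicts with this lower bound. The analysis of Projective Geometry Response there uses the probability of one output in the set $S(x)$, whereas the estimator counts all outputs in $S(x)$. We do not rely on that statement.}

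Under pure privacy, single-message protocols are no better than local ones~\cite{BC20}. The first accurate multi-message protocol for summing bits is due to~\cite{GGKMPV20}. Cheu and Yan~\cite{CY21} reached the optimal error for this task with polynomially many messages, and~\cite{GKM23} did so with $O(\log n/\eps)$ messages in expectation. The histogram protocols of~\cite{GGKMPV20,GKM23} run a summation protocol on each of the $k$ coordinates. Public hashing can replace $k$ by roughly $n$, which still leaves a linear cost per user. On the other side, \cite{GGKMPV20} prove that accurate summation needs $\Omega(\sqrt{\log n})$ \emph{bits} per user in the worst case. This does not exclude two messages of $\log n$ bits.

\begin{table}[ht]\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}\hline
Protocol & Privacy & $n\times(\ell_\infty$ error) & Messages per user\\\hline
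\cite{BC20} & approximate & $\log(1/\delta)/\eps^2$ & $k$\\
\cite{LWY22}, $n\gtrsim\log(1/\delta)/\eps^2$ & approximate & $\log k+\sqrt{\log k\log(1/\delta)}/\eps$ & $1$ (expected)\\
\cite{GGKMPV20} & pure & $\log k\log n/\eps^{3/2}$ & $k\log n/\eps$\\
\cite{GKM23} & pure & $\log k\log n/\eps$ & $k\log n/\eps$ (expected)\\\hline
This paper, $k\le n^{1-\gamma}$ & pure & $\log k/\eps$ & $(\log n)^{O(1/\gamma)}/\eps$\\
This paper, $k=O(n)$ & pure & $\log k/\eps$ & $n^{o(1)}/\eps$\\
This paper, any $k$, public coins & pure & $\log k/\eps$ & $n^{o(1)}\log^2k/\eps$\\\hline
\end{tabular}
\caption{Upper bounds for histograms in the shuffle model, up to constant factors.}
\end{table}

Bitansky, Erabelli, Garg and Ishai~\cite{BEGI25} show that every central mechanism can be emulated in the shuffle model. Their emulation is statistically secure, so applying it gives $\delta>0$.

We borrow several ingredients. Negative binomial noise, and noise that cancels at the server, are used in~\cite{GKMP20}. Padding the input while staying silent with a small probability is the device of~\cite{GKM23}. Adding multiples of a modulus appears in~\cite{CY21}, and rare input-independent outputs that cover the tails appear in~\cite{GGKMPV20,CY21}. Queries of multi-server private information retrieval schemes, which are closely related to locally decodable codes, have been sent through anonymous channels in~\cite{IKOS06,IKLM24}. Our lower bound has the shape of the Katz--Trevisan bound~\cite{KT00} for such codes, and is inspired by their sampling argument.

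\subsection{Overview of results}

Write $\Psi(n)=2^{O(\sqrt{\log n\log\log n})}=n^{o(1)}$. Our main result is that the central error is attainable with subpolynomial communication.

\begin{theorem}[Informal; see Theorem~\ref{thm:core} and Corollary~\ref{cor:main}]
There are pure $\eps$-private shuffle protocols with error $O(\log k/(n\eps))$ and messages of $O(\log n)$ bits, in which no user ever sends more than
\begin{itemize}
\item $(\log n)^{O(1/\gamma)}/\eps$ messages, if $k\le n^{1-\gamma}$;
\item $\Psi(n)/\eps$ messages, if $k=O(n)$;
\item $\Psi(n)(\log^2k)/\eps$ messages, for any $k$.
\end{itemize}
Only the last protocol uses public coins. All three remain private if half of the users are corrupt.
\end{theorem}

For constant $\eps$ and $k=\Theta(n)$, this lowers the communication from $\tilde O(n)$ to $n^{o(1)}$. The error is also optimal among $(\eps,\delta)$-private central algorithms whenever $\delta\le k^{-\Omega(1)}$, so in this range it is the error that~\cite{CG24} ask for. Already for $k=2$, optimal error with a worst-case bound of $\polylog(n)/\eps$ messages answers another question of~\cite{GKM23}, up to the power of the logarithm.

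The protocol views $x$ as a point of $\F_p^v$, and the user sends the other points of a random line through $x$. The noise includes parity checks of a polynomial code, which the server's decoder ignores and which hide the line. The difficulty lies in outputs where some messages occur so rarely that the checks through them cannot have been used. We show that the resulting loss of privacy is at most proportional to the \emph{fraction} of such messages. Padding at a small number of random positions then makes up for this loss.

Next we show that the constant message counts of approximate privacy are out of reach.

\begin{theorem}[Informal; see Theorem~\ref{thm:lb}]
For $k\ge n$, a pure protocol with at most $m$ messages per user in expectation has error at least
\[
 \frac1n\Big(\frac{n^{\Omega(1/m)}}{2m}-1\Big).
\]
In particular, error $\polylog(n)/n$ requires $m=\Omega(\log n/\log\log n)$.
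\end{theorem}

The bound allows public coins, messages of any length and an arbitrary server, and it does not assume robustness. It provides, for histograms, a lower bound on the \emph{expected} number of messages, as sought in~\cite{GKM23}. The proof adds a little junk to the output. This can destroy only a little information. Yet pure privacy forces it to hide a constant fraction of the users almost completely.

\paragraph{The remaining gap.}
At $k=\Theta(n)$ we do not reach the polylogarithmic communication asked for in~\cite{GKM23}. Proposition~\ref{prop:ldc} identifies an obstacle: a protocol that reached it with a linear decoder, such as ours, would give locally decodable codes of length $k\polylog k$ with $\polylog k$ queries. To our knowledge the existence of such codes is open.

\paragraph{Organisation.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:ub} presents the protocols, Section~\ref{sec:lb} the lower bound, and Section~\ref{sec:ldc} the implication for codes. Section~\ref{sec:disc} lists open problems. A standard low-degree test is proved in the appendix.

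\section{Preliminaries and notation}\label{sec:prelim}

\paragraph{Multisets and measures.}
A finite multiset over a countable alphabet $J$ is a vector $c\in\N^J$, with size $|c|=\sum_jc_j$. We use the same letter for a random multiset and for its law. For finite measures $A,B$ on multisets, $AB$ is their convolution, $1$ is the point mass at the empty multiset, and $A\le B$ means $A(c)\le B(c)$ for all $c$. Measures vanish on vectors with a negative entry. Convolving with a nonnegative measure preserves inequalities.

\paragraph{Shuffle privacy.}
Let $R_x$ be the law of a user's messages on input $x$. The server sees a sample of $R_{x_1}\cdots R_{x_n}$. The protocol is \emph{$\eps$-private} if changing one $x_i$ changes this measure pointwise by a factor of at most $e^\eps$. It is \emph{robustly} $\eps$-private if the same holds for the messages of any $n_0=\lceil n/2\rceil$ or more users. With public coins, the privacy guarantee and the bound on the number of messages must hold for every value of the coins. The following is immediate from the definition.

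\begin{fact}\label{fact:priv}
Suppose that a user with input $x$ sends a payload with law $B_x$, together with independent noise whose law does not depend on $x$. Let $\tN$ be a positive multiple of the law of the total noise of $n_0$ users. If $\tN B_x\le e^\eps\tN B_{x'}$ for all $x,x'$, then the protocol is robustly $\eps$-private.
\end{fact}

\paragraph{Negative binomial noise.}
The law $\mathrm{NB}(r,\theta)$ has generating function $((1-\theta)/(1-\theta z))^r$. The parameter $r$ is additive under independent sums, and $\mathrm{NB}(1,\theta)$ is the geometric law $g\mapsto(1-\theta)\theta^g$.

\paragraph{Frequency estimation.}
We allow any estimate $\hat q\in[0,1]^k$. Replacing it by a nearest probability vector in $\ell_\infty$ at most doubles the error.

\section{Optimal error in the pure-privacy regime}\label{sec:ub}

All our upper bounds follow from one protocol with a free parameter $v$. By Chebyshev's estimates, there is an absolute constant $C_0\ge1$ such that the primes in $(P/2,P]$ have product at least $2n$ whenever $P\ge C_0\ln n$.

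\begin{theorem}\label{thm:core}
Let $n,k\ge2$ and $v\ge1$ be integers, and let $\eps\in[1/n,1]$. Put $h=\lceil k^{1/v}\rceil$ and $P=\max(8vh,\lceil C_0\ln n\rceil)$. There is a private-coin, robustly $\eps$-private protocol over an alphabet of size at most $P^{v+1}$, in which every user always sends at most
\[
 \frac{P^{O(1)}}{\eps}\Big(1+\frac{P^v}{n}\Big)
\]
messages. It satisfies $\E\|\hat q-q\|_\infty=O(\log k/(n\eps))$, and $\E|\hat q_x-q_x|=O(1/(n\eps))$ for each $x$. All implied constants are absolute.
\end{theorem}

\subsection{Encoding elements as lines}

From now on $p$ ranges over the primes in $(P/2,P]$, so $p\ge4vh$. The alphabet $J$ is the disjoint union of the \emph{blocks} $\F_p^v$. For integer vectors, we write $c\equiv c'$ if $c$ and $c'$ agree modulo $p$ on the block $\F_p^v$, for every $p$.

Identify $[k]$ with a subset of $\{0,\dots,h-1\}^v$, and hence with a subset of each block. A polynomial on $\F_p^v$ is \emph{low-degree} if its degree in each variable is less than $h$. For such a polynomial put $\langle c,f\rangle=\sum_{j\in\F_p^v}c_jf(j)\in\F_p$. We use four kinds of multisets.

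\begin{itemize}
\item \emph{Encodings.} In each block choose an independent uniform direction $d\in\F_p^v$, possibly zero. The encoding $T_x^+$ has one copy of $x+td$ for each $t\in\F_p\setminus\{0\}$, in every block. The encoding $T_x^-$ is defined in the same way with $p-1$ copies. Let $U_x=T_x^+T_x^-$ be the sum of independent encodings of the two signs. It has at most $P^2$ messages in each block.
\item \emph{Checks.} For each axis-parallel line in each block, fix a basis of the vectors that are supported on the line and orthogonal to all univariate polynomials of degree less than $h$ on it. Lift the entries to $\{0,\dots,p-1\}$. These vectors $w$ are the checks, and $p_w$ is the prime of the block of $w$. Each point lies on the lines of at most $vP\le P^2/8$ checks.
\item \emph{Fillers.} A filler consists of $p$ copies of one point of $\F_p^v$.
\item \emph{Probes.} The probe $Y$ has $pP^4$ copies of a uniform point of $\F_p^v$, for every $p$. Its size $\lambda\le P^6$ is not random.
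\end{itemize}

A low-degree $f$ has total degree at most $p-2$, and $\sum_{t\in\F_p}t^i=0$ for $0\le i\le p-2$. Hence $\sum_{t\in\F_p}f(x+td)=0$, and so always
\begin{equation}\label{eq:decode}
 \langle T_x^{\pm},f\rangle=\mp f(x).
\end{equation}
Checks, fillers, probes and $U_x$ are all orthogonal to every low-degree $f$.

We need $U_x$ to be a combination of checks even when some checks are unavailable. This follows from an axis-parallel line test in the style of Babai, Fortnow and Lund~\cite{BFL91}, which we prove in Appendix~\ref{app}.

\begin{lemma}\label{lem:test}
Let $p\ge4vh$, and let $f$ map $\F_p^v$ to a finite-dimensional vector space over $\F_p$. Let $\delta_i$ be the fraction of lines in direction $i$ on which $f$ is not a polynomial of degree less than $h$. If $\sum_i\delta_i\le1/(6h)$, then $f$ agrees with a low-degree polynomial, with vector coefficients, outside a set of density at most $\sum_i\delta_i$.
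\end{lemma}

\begin{lemma}\label{lem:span}
Let $S\subseteq J$ have density at most $\sigma$ in every block, and let $x\in[k]$. With probability at least $1-P^4\sigma$, a sample $u$ of $U_x$ vanishes on $S$ and satisfies $u\equiv\sum_wt_ww$, where the $t_w$ are integers and the sum is over checks whose line avoids $S$.
\end{lemma}

\begin{proof}
We may assume $\sigma<P^{-4}$. Fix a block and work modulo $p$. Let $\mathcal V$ be the span of the checks of this block whose line avoids $S$. Let $f(j)$ be the class of the unit vector $e_j$ modulo $\mathcal V$.

On an axis-parallel line that avoids $S$, we have $\sum_jw_jf(j)=0$ for all checks $w$ of that line. So $f$ has degree less than $h$ on it. In each direction at most a fraction $p\sigma$ of the lines meet $S$, and $vp\sigma\le P^{-2}\le1/(6h)$. By Lemma~\ref{lem:test}, $f$ agrees with a low-degree $g$ outside a set $S'$ of density at most $vp\sigma$.

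In this block, $u$ is supported on $2(p-1)$ points, each of which is uniformly distributed. It therefore avoids $S\cup S'$ except with probability $2p(1+vp)\sigma\le P^3\sigma$. In that case
\[
 \sum_ju_jf(j)=\sum_ju_jg(j)=0
\]
by~\eqref{eq:decode}, applied to each coordinate of $g$. This says that the part of $u$ in this block lies in $\mathcal V$. A union bound over the at most $P$ blocks finishes the proof.
\end{proof}

\subsection{The protocol}

Set
\[
 \alpha=\frac\eps8,\qquad \kappa=\frac1{4n^2},\qquad b=\frac{\alpha}{2P^4\lambda},\qquad \rho=e^{-b\lambda},\qquad s=\Big\lceil\frac{2P^4}{\alpha}\ln\frac{P^4}{\alpha\kappa}\Big\rceil .
\]
These choices give
\begin{equation}\label{eq:rho}
 P^4(1-\rho^2)\le\alpha,\qquad P^4\rho^s\le\alpha\kappa .
\end{equation}
The \emph{padding} is a sum of a random number of independent probes,
\[
 W=\sum_{t=0}^s\pi_tY^t,\qquad\text{where }\pi_t\propto\rho^{-t}\text{ and }\sum_t\pi_t=1 .
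\]

The noise comes from a family of \emph{sources} $(X_i,\theta_i)_{i\in I}$. There is a \emph{fake-user} source $(T_x^{\pm},e^{-\alpha})$ for each $x$ and each sign. There is a \emph{masking} source $(w,e^{-b|w|})$ for each check and each filler $w$. Note that $|I|\le P^{v+3}$, that $|X_i|\le P^3$, and that $\theta_i\le e^{-b}$.

Three more parameters serve to bound the number of messages:
\[
 L=\lceil C_1P^2/b\rceil,\qquad L'=P^5(L+s),\qquad \Gamma=\Big\lceil L'\Big(\frac{2|I|}{n_0}+\ln\frac{n^2}{\alpha}\Big)\Big\rceil .
\]
The logarithms of $k$, $|I|$, $1/\alpha$, $1/\kappa$, $1/b$ and $s$ are all $O(P^2)$, and so $\ln(\Gamma+1)=O(P^2+\ln C_1)$. We can therefore fix the absolute constant $C_1$ so that
\begin{equation}\label{eq:xi}
 \xi:=|I|(\Gamma+1)e^{-bL}\le\alpha\kappa/k .
\end{equation}
Let $D$ be the average of $X_i^g$ over $i\in I$ and $g\in\{L,\dots,L+\Gamma\}$. Let $\bar T$ be the average of $T_x^+$ over $x\in[k]$. The protocol runs as follows.

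\begin{enumerate}
\item A user with input $x$ sends a payload with law
\[
 B_x=(1-2\kappa)\,WT_x^+\;+\;\kappa\cdot1\;+\;\kappa\,DW\bar T .
\]
That is, the user almost always sends a padded encoding of $x$. With probability $\kappa$ each, the payload is instead empty, or a large multiset that does not depend on $x$.
\item The user draws independent numbers $g_i\sim\mathrm{NB}(1/n_0,\theta_i)$ for $i\in I$, conditioned on $\sum_ig_i\le\Gamma$. For each $i$, the user sends $g_i$ independent samples of $X_i$.
\item Let $f_{p,x}$ be the low-degree polynomial on $\F_p^v$ that equals $1$ at $x$ and $0$ on the rest of $\{0,\dots,h-1\}^v$. On receiving $c$, the server computes $-\langle c,f_{p,x}\rangle$ for every $p$, and combines these values into a residue modulo $\prod_pp$. It takes $n\hat q_x$ to be an element of $\{0,\dots,n\}$ closest to this residue in cyclic distance.
\end{enumerate}

\subsection{Hiding a line}

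We first study the noise of $n_0$ users \emph{without} the conditioning in step~2. Source $i$ is then used $G_i\sim\mathrm{NB}(1,\theta_i)$ times in total, independently over $i$. Let $M$ be the law of the noise from the masking sources.

The next lemma is the core of the privacy proof. At every output, it bounds the probability lost by adding $U_x$ in terms of the probability lost by adding a probe.

\begin{lemma}\label{lem:mask}
For every $x$, we have $M(1-U_x)\le P^4M(1-\rho Y)$.
\end{lemma}

\begin{proof}
The quotient and the remainder of a geometric variable on division by a fixed integer are independent. Write the number of copies of each check $w$ as $a_w+p_wa'_w$, with $0\le a_w<p_w$. Then $M=M_0M_1$, where $M_1$ is the law of $\sum_wp_wa'_ww$, and $M_0$ is the law of the fillers together with $\sum_wa_ww$. It suffices to prove the inequality for $M_0$.

A choice of the $a_w$ and of the numbers of fillers has probability proportional to $e^{-b|c|}$, where $c$ is the multiset that it produces. Hence, for a constant $C$,
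\[
 M_0(c)=Ce^{-b|c|}\nu(c),\qquad
 \nu(c)=\#\Big\{(a_w):\ c-\sum_wa_ww\ge0\ \text{ and }\ c-\sum_wa_ww\equiv0\Big\}.
\]
Fix $c\in\N^J$. Let $S=\{j:c_j<P^4\}$, and let $\sigma$ be the largest density of $S$ in a block.

A probe $y$ meets $S$ with probability at least $\sigma$, and then $c-y$ has a negative entry. In all cases $\nu(c-y)\le\nu(c)$, because $y\ge0$ and $y\equiv0$. Since $|y|=\lambda$, it follows that
\begin{equation}\label{eq:probe}
 \rho\,(M_0Y)(c)\le(1-\sigma)M_0(c).
\end{equation}

Now let $u\equiv\sum_wt_ww$ be as in Lemma~\ref{lem:span}, and set $t_w=0$ when the line of $w$ meets $S$. Given $(a_w)$ counted by $\nu(c)$, put $\tilde a_w=(a_w-t_w)\bmod p_w$, and consider the vector $c-u-\sum_w\tilde a_ww$. It is congruent to $0$. On $S$ it equals $c-\sum_wa_ww$, so it is nonnegative there. Off $S$, each of its entries is at least $P^4-P^2-(P^2/8)P^2\ge0$. Thus $(\tilde a_w)$ is counted by $\nu(c-u)$. This map is injective, so $\nu(c-u)\ge\nu(c)$, and hence $M_0(c-u)\ge M_0(c)$. By Lemma~\ref{lem:span},
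\begin{equation}\label{eq:line}
 (M_0U_x)(c)\ge(1-P^4\sigma)M_0(c).
\end{equation}
Combining~\eqref{eq:line} with~\eqref{eq:probe} gives
\[
 M_0(c)-(M_0U_x)(c)\le P^4\sigma M_0(c)\le P^4\big(M_0(c)-\rho(M_0Y)(c)\big).\qedhere
\]
\end{proof}

The weights of the padding are chosen so that the right-hand side nearly telescopes.

\begin{lemma}\label{lem:pad}
For every $x$, we have $(1-\alpha)MW\le MWU_x+\alpha\kappa M$.
\end{lemma}

\begin{proof}
Since $\pi_{t-1}=\rho\pi_t$ and $\pi_0\le\rho^s$,
\[
 W(1-\rho Y)=\pi_0+(1-\rho^2)\sum_{t=1}^s\pi_tY^t-\rho\pi_sY^{s+1}\le\rho^s+(1-\rho^2)W .
\]
Convolve Lemma~\ref{lem:mask} with $W$ and apply~\eqref{eq:rho}. This gives $MW(1-U_x)\le\alpha\kappa M+\alpha MW$.
\end{proof}

To see how this yields privacy, take a user who sends $WT_x^+$. Lemma~\ref{lem:pad} lets us insert $T_{x'}^+T_{x'}^-$ at small cost. The fake users then absorb $T_x^+$ and $T_{x'}^-$, which leaves $WT_{x'}^+$. The empty payload pays for the additive term. We now carry this out for the conditioned noise.

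\subsection{Privacy with a bounded number of messages}

We stay in the unconditioned experiment with $n_0$ users. Let $\mathcal E$ be the event that each of them has $\sum_ig_i\le\Gamma$. Define
\[
 \tN(c)=\Pr[\text{noise}=c\text{ and }\mathcal E],\qquad N_t(c)=\Pr[\text{noise}=c\text{ and }\max_iG_i\le t].
\]
The noise of $n_0$ users in the actual protocol has law $\tN/\Pr[\mathcal E]$. Also $N_t=F_tM_t$, where $F_t$ and $M_t$ are defined like $N_t$ from the fake-user sources and the masking sources respectively.

\begin{lemma}\label{lem:trunc}
For all $x,x'\in[k]$:
\begin{enumerate}
\item[(i)] $(1-\alpha)N_LWT_x^+\le e^{2\alpha}N_{L'}WT_{x'}^++\alpha\kappa e^\alpha N_{L'}$;
\item[(ii)] $(1-\alpha)N_{L'}\le\tN$;
\item[(iii)] $\tN\le N_L+\xi\tN D$.
\end{enumerate}
Moreover, a given user has $\sum_ig_i>\Gamma$ with probability at most $1/n^2$.
\end{lemma}

\begin{proof}
(i) Every $c$ in the support of $M_LW$ has entries at most $P^3L+P^5s\le L'$. A masking source that is used more than $L'$ times produces an entry larger than $L'$. So $M$ and $M_{L'}$ agree at all vectors $c'\le c$. Lemma~\ref{lem:pad} for $x'$, evaluated at such $c$, therefore gives
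\[
 (1-\alpha)M_LW\le M_{L'}WT_{x'}^+T_{x'}^-+\alpha\kappa M_{L'} .
\]
Convolve this with $F_LT_x^+$. Using a fake-user source one more time multiplies the probability by $e^{-\alpha}$. Hence $F_LT_x^+\le e^\alpha F_{L'}$ and $F_LT_x^+T_{x'}^-\le e^{2\alpha}F_{L'}$, and (i) follows.

(ii) Condition on totals $(G_i)$ with $\max_iG_i\le L'$. The numbers $g_i$ of a given user are still independent. They lie in $[0,L']$, and by symmetry they have mean $G_i/n_0\le L'/n_0$. Since $e^t\le1+2t$ on $[0,1]$, we get $\E\exp(\sum_ig_i/L')\le\exp(2|I|/n_0)$. By Markov's inequality the user exceeds $\Gamma$ with conditional probability at most $\alpha/n^2$. So $\mathcal E$ has conditional probability at least $1-\alpha$. Given the totals, the noise is independent of $\mathcal E$, and this proves (ii).

The last assertion of the lemma follows too, because $\Pr[\max_iG_i>L']\le|I|e^{-bL}\le\xi\le\kappa$.

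(iii) Let $\zeta_g$ be the coefficient of $z^g$ in $(1-z)^{-1/n_0}$. Then $\Pr[g_i=g]=\zeta_g\theta_i^g\Pr[g_i=0]$. Consider a table of the users' numbers that lies in $\mathcal E$ and has $G_i>L$ for some $i$, and take the first such $i$. Set the users' entries for source $i$ to zero one at a time, stopping as soon as the total amount $g$ removed is at least $L$. Then $L\le g\le L+\Gamma$, and the new table still lies in $\mathcal E$.

Let $r\in\N^{n_0}$ record the amounts removed. The new table, $i$ and $r$ together determine the old table. The probability of the old table is that of the new one times $\theta_i^g\prod_l\zeta_{r_l}$. The law of its noise is that of the new one convolved with $X_i^g$. Finally, $\sum_{|r|=g}\prod_l\zeta_{r_l}=1$, since this is a coefficient of $(1-z)^{-1}$. So these tables contribute to $\tN$ at most
\[
 \sum_{i\in I}\sum_{g=L}^{L+\Gamma}\theta_i^gX_i^g\,\tN\le\xi\tN D .
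\]
The other tables contribute at most $N_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
\emph{Privacy.} Apply parts (iii), (i) and (ii) of Lemma~\ref{lem:trunc} in this order. Together with $T_x^+\le k\bar T$ and~\eqref{eq:xi}, they give
\[
 \tN WT_x^+\le\frac{e^{2\alpha}}{(1-\alpha)^2}\,\tN WT_{x'}^++\frac{\alpha e^\alpha}{(1-\alpha)^2}\,\kappa\tN+\alpha\,\kappa\tN DW\bar T .
\]
Substitute this into $\tN B_x$, and compare term by term with $\tN B_{x'}$. The three ratios are at most
\[
 \frac{e^{2\alpha}}{(1-\alpha)^2},\qquad 1+\frac{\alpha e^\alpha}{(1-\alpha)^2},\qquad 1+\alpha .
\]
As $\alpha\le1/8$, each is at most $e^{8\alpha}=e^\eps$. Now apply Fact~\ref{fact:priv}.

\emph{Communication.} A user sends at most $s\lambda+P^3(1+L+2\Gamma)$ messages. Each of $s$, $L$ and $L'$ is at most $P^{O(1)}/\eps$, and $\Gamma\le P^{O(1)}(1+P^v/n)/\eps$.

\emph{Accuracy.} Consider the ideal experiment in which every payload has law $WT_x^+$ and the noise is not conditioned. By Lemma~\ref{lem:trunc}, it can be coupled with the protocol so that they differ with probability at most $n(2\kappa+1/n^2)\le2/n$. This contributes at most $2/n$ to the error.

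In the ideal experiment, let $G_x^\pm$ be the number of samples of $T_x^\pm$ sent as noise by all $n$ users. By~\eqref{eq:decode}, the server's residue for $x$ is $nq_x+G_x^+-G_x^-$. The modulus is at least $2n$, so cyclic and ordinary distances agree on $\{0,\dots,n\}$. Hence $n|\hat q_x-q_x|\le2|G_x^+-G_x^-|$. Each $G_x^\pm$ has law $\mathrm{NB}(n/n_0,e^{-\alpha})$, which is dominated by a sum of two geometric variables. Thus $\Pr[G_x^\pm>2t]\le2e^{-\alpha t}$. Integrating this tail gives the bound for one coordinate. A union bound before integrating gives the bound for the maximum.
\end{proof}

\subsection{Choice of parameters, and large domains}

\begin{corollary}\label{cor:main}
Let $\eps\in(0,1]$, and let $n$ exceed an absolute constant. There are robustly $\eps$-private protocols with error $O(\log k/(n\eps))$ and messages of $O(\log n)$ bits, in which each user always sends at most the following number of messages:
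\begin{enumerate}
\item[(a)] $(\log n)^{O(1/\gamma)}/\eps$ with private coins, if $k\le n^{1-\gamma}$ and $\gamma\in(0,1)$;
\item[(b)] $(1+k/n)\Psi(n)/\eps$ with private coins, if $k\le n^2$;
\item[(c)] $\Psi(n)(\log^2k)/\eps$ with public coins, for every $k\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\eps<1/n$, the protocol that sends nothing meets the error bound. Otherwise we apply Theorem~\ref{thm:core}. For $v\le\ln n$ we have $P\le k^{1/v}\ln^3n$, and so $P^v\le k(\ln n)^{3v}$.

For (a), take $v=\lceil\gamma\ln n/(3\ln\ln n)\rceil$. Then $k^{1/v}\le(\ln n)^{3/\gamma}$ and $P^v\le n\ln^3n$. For (b), take $v=\lceil\sqrt{\ln n/\ln\ln n}\rceil$. Then both $k^{1/v}$ and $(\ln n)^{3v}$ are at most $\Psi(n)$. In both cases the alphabet has size $n^{O(1)}$.

For (c), we may assume $k>n$. We use a standard hash-and-median sketch; compare~\cite{CCF04,GGKPV21}. Let $d=\lceil2\ln k\rceil$. If $\eps/d<1/n$, the error bound is again trivial. Otherwise draw $d$ independent public hash functions $[k]\to[n]$, each with collision probability at most $1/n$. For each of them, run protocol (b) on the hashed inputs with parameter $\eps/d$, and tag the messages with the index of the run. By composition, this is robustly $\eps$-private for every choice of the hash functions. Each user sends at most $d^2\Psi(n)/\eps$ messages. They have $O(\log n)$ bits, since $d\le n$.

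Fix $x$. In each run, the estimated frequency of the cell of $x$ differs from $q_x$ by at most $\eta=1/n+O(d/(n\eps))$ in expectation, where the term $1/n$ accounts for collisions. So it differs by more than $40\eta$ with probability at most $1/40$, independently across runs. Let $\hat q_x$ be the median of the $d$ estimates. It errs by more than $40\eta$ with probability at most $2^d40^{-d/2}\le e^{-d}\le k^{-2}$. Therefore $\E\|\hat q-q\|_\infty\le40\eta+1/k=O(\log k/(n\eps))$.
\end{proof}

If the inputs are independent samples from a distribution, then $q$ is within $O(1/\sqrt n)$ of it in expected $\ell_\infty$ distance. The same protocols thus learn the distribution with error $O(1/\sqrt n+\log k/(n\eps))$.

\section{Lower bounds on the number of messages}\label{sec:lb}

\begin{theorem}\label{thm:lb}
There is an absolute constant $C$ with the following property. Let $k\ge n$, and let $m\ge1$ be an integer. Consider a $1$-private shuffle protocol, with public or private coins, in which a user sends at most $m$ messages in expectation on every input. If its error is at most $E/n$, then
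\[
 n\le\big(2m(E+1)\big)^{Cm}.
\]
\end{theorem}

In this section the inputs are $0,\dots,k-1$, and $\ell=200m$. A sample of $R_x$ has size greater than $\ell$ with probability at most $1/200$. The two lemmas below hold for every fixed value of the public coins.

\paragraph{First step: encodings can be assembled from other users' messages.}
This is the only step that uses privacy.

\begin{lemma}\label{lem:cover}
Let $\cF$ be a family of multisets with $R_x(\cF)\ge0.99$ for some input $x$. Let $T_1,\dots,T_{3n}$ be independent samples of $R_0$. With probability at least $1-4^{-n}$, the sum of every $2n$ of them contains a member of $\cF$ as a sub-multiset.
\end{lemma}

\begin{proof}
Let $a_j$ be the probability that a sample of $R_0^j$ contains no member of $\cF$. For $j\ge n$, privacy gives $R_0^j\le e\,R_xR_0^{j-1}$. If a sum contains no member of $\cF$, then neither of its summands does. Hence $a_j\le(e/100)a_{j-1}$, and so $a_{2n}\le(e/100)^n$. There are at most $8^n$ sets of $2n$ indices, and $8e/100<1/4$.
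\end{proof}

\paragraph{Second step: a little junk hides a constant fraction of the users.}
To sample a \emph{piece}, draw from $R_0$ and keep each message independently with probability $1/\ell$. Let $\mu$ be the law of a piece. For every nonempty multiset $z$,
\begin{equation}\label{eq:piece}
 \Pr_{T\sim R_0}\big[\,|T|\le\ell\text{ and }T\ge z\,\big]\le(e\ell)^{|z|}\mu(z).
\end{equation}
Indeed, such a $T$ yields the piece $z$ with probability at least $\ell^{-|z|}(1-1/\ell)^{\ell-1}\ge\ell^{-|z|}/e$.

For $0<\tau\le n$, let the \emph{junk} $Z$ be the sum of a $\mathrm{Poisson}(\tau)$ number of independent pieces. Then $\E|Z|\le\tau$. Define $\beta>0$ by
\begin{equation}\label{eq:beta}
 \beta^2=\frac{4\ell}{n}\Big(\frac{6e\ell n}{\tau}\Big)^{\ell}.
\end{equation}

\begin{lemma}\label{lem:junk}
For every $x$ there are probability laws $S_x$ and $R'_x$ such that $R_x=\frac1{200}S_x+\frac{199}{200}R'_x$ and $\TV(ZS_x,Z)\le\beta$.
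\end{lemma}

\begin{proof}
Let $\cF$ be a family of multisets of size at most $\ell$ with $R_x(\cF)\ge0.99$. We first claim that some law $T$ supported on $\cF$ has $\TV(ZT,Z)\le\beta$. This is trivial if $\cF$ contains the empty multiset, so assume that it does not.

With probability at least $1/2$, the conclusion of Lemma~\ref{lem:cover} holds and at most $n/2$ of the $T_i$ have size greater than $\ell$. Condition on this event, and discard these large $T_i$. Then repeat the following while at least $2n$ indices remain. Find a member of $\cF$ in the sum of the remaining $T_i$. Write it as a sum of at most $\ell$ nonempty sub-multisets of distinct $T_i$, and discard those $T_i$. This produces at least $n/(2\ell)$ lists of pieces, and the lists use disjoint sets of indices. Let $\Pi$ be one of the lists, chosen uniformly, and let $T$ be its sum.

For $r\ge1$, let $\psi(z_1,\dots,z_r)$ be the expected number of ordered $r$-tuples of distinct positions of $\Pi$ that carry $z_1,\dots,z_r$. It vanishes unless the $z_j$ are nonempty and $\sum_j|z_j|\le\ell$. Each such tuple arises from distinct indices $i_1,\dots,i_r$ with $|T_{i_j}|\le\ell$ and $T_{i_j}\ge z_j$. Each tuple of indices arises at most once. The conditioning costs a factor of at most $2$, and a given list is chosen with probability at most $2\ell/n$. By~\eqref{eq:piece},
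\begin{equation}\label{eq:spread}
 \psi(z_1,\dots,z_r)\le\frac{4\ell}{n}\,(e\ell)^\ell\prod_{j=1}^r3n\mu(z_j).
\end{equation}

We now compare the collection of pieces in the junk with the same collection after an independent copy of $\Pi$ is added. In the junk, the numbers $N_z$ of pieces equal to $z$ are independent Poisson variables with means $\tau\mu(z)$. Adding a fixed list with multiplicities $(a_z)$ gives the likelihood ratio $\prod_z(N_z)_{a_z}/(\tau\mu(z))^{a_z}$, where $(N)_a$ is the falling factorial. For $N\sim\mathrm{Poisson}(t)$ we have
\[
 \frac{\E[(N)_a(N)_{a'}]}{t^{a+a'}}=\sum_{i\ge0}\frac{(a)_i(a')_i}{i!\,t^i}.
\]
Multiply these identities over $z$, and average over two independent copies of $\Pi$. The result is the second moment of the likelihood ratio. Subtracting $1$ and using~\eqref{eq:spread}, the $\chi^2$ divergence is
\[
 \sum_{r=1}^\ell\frac1{r!}\sum_{z_1,\dots,z_r}\frac{\psi(z_1,\dots,z_r)^2}{\prod_j\tau\mu(z_j)}
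 \le\frac{4\ell}{n}\Big(\frac{3e\ell n}{\tau}\Big)^\ell\,\sum_{r=1}^\ell\frac1{r!}\sum_{z_1,\dots,z_r}\psi(z_1,\dots,z_r).
\]
The last double sum is the expected number of nonempty sublists of $\Pi$, which is at most $2^\ell$. So the divergence is at most $\beta^2$, and the total variation distance is at most $\beta$. Adding up the pieces cannot increase this distance, and the claim follows.

For a function $f$ from multisets to $[0,1]$ and a multiset $t$, put $\phi_f(t)=\E f(Z+t)-\E f(Z)$. By the claim, the family $\{t:|t|\le\ell,\ \phi_f(t)>\beta\}$ has $R_x$-measure less than $0.99$. So $R_x(\phi_f\le\beta)\ge1/200$. Conditioning $R_x$ on this event gives a law $S\le200R_x$ with $\E_S\phi_f\le\beta$.

The laws $S\le200R_x$ form a convex compact subset of $\ell_1$. The functions $f$ form a convex subset of $\ell_\infty$, and $\E_S\phi_f$ is bilinear and continuous. By the minimax theorem~\cite{Sio58}, a single law $S_x\le200R_x$ has $\E_{S_x}\phi_f\le\beta$ for all $f$. This means that $\TV(ZS_x,Z)\le\beta$.
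\end{proof}

\paragraph{Third step: a little junk cannot destroy much information.}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\Delta=\lceil20E\rceil+1$ and $Q=C_2\Delta^2$, where $C_2$ is a large absolute integer. If $n<4Q$, we are done. Otherwise let $K=\lfloor n/(4Q)\rfloor\ge n/(8Q)$, and let $V$ be uniform in $\{0,1\}^K$. Give each input $x\in\{1,\dots,K\}$ to $Q+V_x\Delta$ users. Give input $0$ to the other users, of whom there are at least $n/2\ge Q$. Fix the public coins so that the error, averaged over $V$, is at most $E/n$. Let $\omega$ be the multiset that the server receives. We measure information in bits.

By Markov's inequality, thresholding $n\hat q_x$ at $Q+\Delta/2$ recovers $V_x$ except with probability $2E/\Delta\le0.1$. Fano's inequality, applied to each bit, gives $I(V;\omega)\ge K/2$.

Let $Z$ be independent junk with $\tau=n/(mQ^2)$. List the messages of $\omega+Z$ in a canonical order. Then $\omega$ is determined by a binary string of length $|\omega+Z|$ with $|Z|$ ones, which marks the junk. The conditional entropy of this string is at most its cross-entropy with respect to independent bits of mean $\tau/(nm+\tau)$. Since $\E|Z|\le\tau$ and $\E|\omega|\le nm$,
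\[
 H(\omega\mid\omega+Z)\le\tau\log_2\Big(1+\frac{nm}\tau\Big)+nm\log_2\Big(1+\frac\tau{nm}\Big)
 \le\frac{n\log_2\big(e(1+m^2Q^2)\big)}{mQ^2}.
\]
For large $C_2$ this is at most $n/(32Q)\le K/4$. Therefore
\begin{equation}\label{eq:info}
 I(V;\omega+Z)\ge I(V;\omega)-H(\omega\mid\omega+Z)\ge K/4 .
\end{equation}

We now bound the same quantity from above. By Lemma~\ref{lem:junk}, we can delete the samples of $S_x$ from $ZR_x^j$ one at a time, at a cost of $\beta$ each in total variation. So $ZR_x^j$ is within $j\beta$ of the law of $Z$ plus a $\mathrm{Bin}(j,199/200)$ number of samples of $R'_x$. The binomial laws for $j=Q$ and $j=Q+\Delta$ are at distance $O(\Delta/\sqrt Q)$, which is at most $1/16$ for large $C_2$. Thus, for every input $x$, including $0$,
\[
 \TV\big(ZR_x^{Q},ZR_x^{Q+\Delta}\big)\le\eta:=3Q\beta+1/16 .
\]
Changing $V_x$ from $0$ to $1$ adds $\Delta$ users with input $x$ and removes $\Delta$ users with input $0$. At least $Q$ users of each kind are present throughout. So the law of $\omega+Z$ moves by at most $2\eta$ in total variation.

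An observation carries no more information about a uniform bit than the total variation distance between its two conditional laws. As the bits of $V$ are independent,
\[
 I(V;\omega+Z)\le\sum_{x=1}^KI(V_x;\omega+Z\mid V_{-x})\le2\eta K .
\]
With~\eqref{eq:info} this gives $\eta\ge1/8$, that is, $\beta\ge1/(48Q)$. By~\eqref{eq:beta},
\[
 n\le4\ell\,(48Q)^2\,(6e\ell mQ^2)^\ell .
\]
Since $\ell=200m$ and $Q=O((E+1)^2)$, the theorem follows.
\end{proof}

\section{From linear protocols to locally decodable codes}\label{sec:ldc}

Call a private-coin protocol \emph{linear} over a finite field $\F$ if there is a map $\varphi$ from messages to $\F^k$ with the following property. On each input $x$, the images of the user's messages add up to $e_x$ with probability at least $0.995$.

The protocol of Theorem~\ref{thm:core} is linear over each of its fields $\F_p$ when $\eps=1$ and $k\le cn$, for a small absolute constant $c$. Indeed, the user then almost always sends the intended payload and no fake users.

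\begin{proposition}\label{prop:ldc}
Let $k\le n$. Suppose that a linear $1$-private protocol sends at most $m$ messages per user in expectation. Then there is a linear code $\F^k\to\F^N$ with $N\le6nm$, in which each message symbol can be decoded with $200m$ queries and success probability $2/3$, even if a fraction $\Omega(1/m^2)$ of the codeword is corrupted.
\end{proposition}

\begin{proof}
Let $\cF_x$ consist of the multisets of size at most $\ell=200m$ whose images add up to $e_x$. Then $R_x(\cF_x)\ge0.99$. We have $k4^{-n}\le1/4$, so by Markov's inequality there are $T_1,\dots,T_{3n}$ of total size $N\le6nm$ that satisfy the conclusion of Lemma~\ref{lem:cover} for all the $\cF_x$ at once. List their messages as $y_1,\dots,y_N$, and encode $a\in\F^k$ as $(a\cdot\varphi(y_j))_{j\le N}$.

For each $x$, repeatedly find a member of $\cF_x$ and discard the at most $\ell$ multisets $T_i$ that it uses. This gives at least $n/\ell$ disjoint sets of at most $\ell$ positions. On each set, the symbols of the codeword add up to $a_x$. The decoder reads one of the sets at random. Corrupting at most $n/(3\ell)$ positions spoils at most a third of the sets, and $n/(3\ell)=\Omega(N/m^2)$.
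\end{proof}

For $k=\Theta(n)$ and $m=\polylog n$, this code would have length $k\polylog k$ and $\polylog k$ queries, and it would tolerate a fraction $1/\polylog k$ of errors. For comparison, the constant-rate codes of Kopparty, Meir, Ron-Zewi and Saraf~\cite{KMRS17} make $2^{O(\sqrt{\log k\log\log k})}$ queries. This has the same form as our $\Psi$.

\section{Discussion and future work}\label{sec:disc}

\paragraph{The number of messages at $k=\Theta(n)$.}
For constant $\eps$, the number of messages needed for optimal error lies between $\Omega(\log n/\log\log n)$ and $\Psi(n)$. We do not know whether Proposition~\ref{prop:ldc} extends to arbitrary servers, or whether every linear locally decodable code yields a protocol. Our construction also uses local testability, through Lemma~\ref{lem:span}.

\paragraph{Small $\eps$, and the size of the constants.}
Our message bounds contain a factor $1/\eps$, as does the bound of~\cite{GKM23} for a single bit. We do not know whether it is necessary. We have not optimised the power of $P$ in Theorem~\ref{thm:core}, and as it stands it is too large for practical use.

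\paragraph{Very large domains.}
For $k\ge n^{1+\Omega(1)}$ we obtain subpolynomial communication only with public coins. It would be interesting to know whether they are needed. We also leave open the part of the question of~\cite{CG24} in which $\log(1/\delta)$ is much smaller than $\log k$. There the central error is below what any pure protocol can achieve.

\appendix
\section{Deferred proof of the line test}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
For a function $f$ of $r\le v$ variables, write $\delta(f)=\sum_{i\le r}\delta_i$. We prove the conclusion by induction on $r$, under the assumption
\[
 \delta(f)\le\frac{(1-h/p)^r}{4h}.
\]
This suffices, because $(1-h/p)^v\ge3/4$. The case $r=0$ is trivial.

Let $f_a$ be the restriction of $f$ to the slice $x_r=a$. The average of $\delta(f_a)$ over $a$ is at most $\delta(f)$. So the $h$ smallest of these $p$ numbers are each at most $\delta(f)/(1-h/p)$. By induction, each of the $h$ corresponding restrictions agrees with a low-degree polynomial outside a set of density at most $1/(4h)$. Interpolating these polynomials in $x_r$ gives a low-degree polynomial $g$ in $r$ variables.

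Consider a line in direction $r$ on which $f$ has degree less than $h$, and on which $f=g$ in the $h$ chosen slices. Then $f=g$ on the whole line. Hence the density $\eta$ of the set $\{f\ne g\}$ is at most $\delta_r+1/4\le1/2$.

We now improve this bound. For an axis-parallel line $A$, let $\eta_A$ be the density of $\{f\ne g\}$ in $A$. If $f$ has degree less than $h$ on $A$, then either $\eta_A=0$ or $1-\eta_A<h/p$. In both cases $\eta_A(1-\eta_A)\le(h/p)\eta_A$. On the other lines, $\eta_A(1-\eta_A)\le1/4$. The Efron--Stein inequality, applied to the indicator of $\{f\ne g\}$, gives
\[
 \frac\eta2\le\eta(1-\eta)\le\sum_{i=1}^r\E_{A\text{ in direction }i}\big[\eta_A(1-\eta_A)\big]\le\frac{\delta(f)}4+\frac{rh}{p}\,\eta\le\frac{\delta(f)}4+\frac\eta4 .
\]
Therefore $\eta\le\delta(f)$.
\end{proof}

\end{document}
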